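\documentclass[12pt]{amsart}
\usepackage{amssymb,epigraph}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\sA}{\mathcal A}
\newcommand{\sE}{\mathcal E}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sS}{\mathcal S}
\newcommand{\sX}{\mathcal X}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ep}{\varepsilon}
\newcommand{\hh}{\widehat h}
\newcommand{\crit}{\mathrm{crit}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Rat}{Rat}
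\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{AO times DAO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a common generalization of the Andr\'e--Oort theorem (AO) and the dynamical Andr\'e--Oort theorem (DAO). Consider the product of a mixed Shimura variety with the moduli space of rational maps of degree $d$. Away from flexible Latt\`es maps, a subvariety has a Zariski dense set of points $(x,f)$, with $x$ special and $f$ postcritically finite, exactly when it is a product of two special subvarieties. The same holds for maps of small critical height, and the Galois orbits of $x$ and $f$ are asymptotically independent. We also show that a single non-preperiodic marked point of a non-exceptional family over $\sA_g$ cannot become preperiodic on a Zariski dense set of canonical lifts at a large prime.
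\end{abstract}

\maketitle
\tableofcontents

\epigraph{\emph{Those whose Dao differ do not lay plans together.}}{Confucius, \emph{Analects}, Book XV}

\section{Introduction}

\subsection{Statement of the main results}
Let $\sM_d$ be the moduli space of rational maps of degree $d\geq2$. Baker and DeMarco \cite{BD} predicted that the postcritically finite (PCF) maps in $\sM_d$ are distributed like the special points of a Shimura variety. Both sides of this analogy are now theorems.

By Pila--Shankar--Tsimerman \cite{PST} and Gao \cite{Gao}, an irreducible subvariety of a mixed Shimura variety has a Zariski dense set of special points if and only if it is special. Ji and Xie proved the dynamical statement, first for curves \cite{JX1} and then in every dimension \cite[Theorem 1.5]{JX2}: an irreducible $X\subseteq\sM_d$ has a Zariski dense set of PCF maps if and only if it carries at most $\dim X$ dynamically independent critical points. We call such an $X$ \emph{special} as well.

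We study how the two kinds of special points interact. Our first theorem says that no algebraic relation links them. Let $\mathrm{Lat}_d\subseteq\sM_d$ be the locus of flexible Latt\`es maps.

\begin{thm}\label{main}
Let $M$ be a connected mixed Shimura variety. Let $V\subseteq M\times\sM_d$ be an irreducible closed subvariety over $\C$, not contained in $M\times\mathrm{Lat}_d$. The following are equivalent:
\begin{enumerate}
\item[(i)] the points $(x,f)\in V$ with $x$ special and $f$ PCF are Zariski dense in $V$;
\item[(ii)] $V=Y\times X$, with $Y\subseteq M$ and $X\subseteq\sM_d$ both special.
\end{enumerate}
\end{thm}

Every point of $\mathrm{Lat}_d$ is PCF, so for $V\subseteq M\times\mathrm{Lat}_d$ condition (i) only concerns the first coordinate. The variety $M$ can be, for instance, a product of modular curves, a torus, or the universal abelian variety.

As an example, for each $r$ only finitely many PCF parameters of $z^2+c$ are sums of $r$ singular moduli. When $r\geq2$, bounded height of $c$ does not by itself bound the heights of the summands.

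\subsection{Small points and joint equidistribution}
Write $h_\crit(f)$ for the sum of the canonical heights of the critical points of $f$. We obtain Theorem \ref{main} from its Bogomolov type version.

\begin{thm}\label{bog}
In Theorem \ref{main}, conditions {\rm(i)} and {\rm(ii)} are equivalent to:
\begin{enumerate}
\item[(iii)] $V$ is defined over $\Qb$, and for each $\ep>0$ the points $(x,f)\in V(\Qb)$ with $x$ special and $h_\crit(f)<\ep$ are Zariski dense in $V$.
\end{enumerate}
\end{thm}

Behind both theorems is a statement on fields of definition. We call a sequence of number fields $B_n$ \emph{almost abelian} if there are an integer $m$ and subfields $K_n\subseteq A_n\subseteq B_n$ with
\begin{equation}\label{aa}
[K_n:\Q]\leq m,\qquad A_n/K_n\text{ abelian},\qquad [B_n:A_n]\leq m.
\end{equation}
The field $K_n$ is allowed to vary with $n$, as the reflex field of a special point does.

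Let $K\subseteq\Qb\subseteq\C$ be a number field. Let $S$ be a smooth, geometrically irreducible, quasi-projective variety over $K$ of dimension $k\geq1$. A \emph{non-degenerate system} on $S$ consists of $k$ non-exceptional families $f_i$ of degree $d$, with marked points $a_i$, all defined over $K$, whose bifurcation currents satisfy
$$T_1\wedge\dots\wedge T_k\neq0.$$
Let $\mu$ be this measure normalized to have mass one. A sequence $t_n\in S(\Qb)$ is \emph{small} if $\hh_{f_{i,t_n}}(a_i(t_n))\to0$ for all $i$. It is \emph{generic} if each proper closed subvariety contains only finitely many of its terms. We give $\sG:=\Gal(\Qb/K)$ its Haar probability measure.

\begin{thm}\label{indep}
Let $t_n$ be a generic small sequence for a non-degenerate system on $S$. Let $B_n\supseteq K$ be an almost abelian sequence.
\begin{enumerate}
\item If $Y$ is a geometrically irreducible variety over $K$ and $y_n\in Y(B_n)$ is generic, then $(y_n,t_n)$ is generic in $Y\times S$.
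\item Let $\varphi\in C_c(S(\C))$. Let $\psi_n$ be any functions, bounded by $1$, on the $K$-embeddings $B_n\to\C$. Then
$$\int_\sG\psi_n(\sigma|_{B_n})\Big(\varphi(\sigma t_n)-\int\varphi\,d\mu\Big)\,d\sigma\longrightarrow0 .$$
\end{enumerate}
\end{thm}

For example, take any distinct singular moduli $j_n$ and any distinct PCF parameters $c_n$ of $z^2+c$. By (2) and Duke's theorem \cite{Duke,CU}, the Galois orbits of $(j_n,c_n)$ converge to the product of the hyperbolic measure and the harmonic measure of the Mandelbrot set. Theorem \ref{indep} also applies to the preperiodic points of a fixed non-exceptional split map of $(\P^1)^k$.

\subsection{A single marked point}
In the theorems above there are as many dynamical conditions as dynamical parameters, so the maps have bounded height. The next result imposes one condition only, and assumes no bound on the height of the maps.

Let $\sA=\sA_{g_1}\times\dots\times\sA_{g_s}$ be a product of coarse moduli spaces of principally polarized abelian varieties. Call $x\in\sA(\Qb)$ \emph{$p$-canonical} if, under some embedding $\Qb\to\C_p$, all its coordinates are Serre--Tate canonical lifts. For $p$ odd, a tuple of singular moduli is $p$-canonical when all the discriminants are nonzero squares modulo $p$.

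\begin{thm}\label{can}
Let $f$ be a non-exceptional family of degree $d$ over a dense open subset of $\sA$, and let $a$ be a non-preperiodic marked point, both defined over $\Qb$. For every sufficiently large prime $p$ there is $\ep>0$ such that the $p$-canonical points $x$ with $\hh_{f_x}(a(x))<\ep$ are not Zariski dense in $\sA$.
\end{thm}

\begin{rem}
We use the Andr\'e--Oort theorem and the preprint \cite{JX2} as inputs, and we do not reprove them. Our results settle neither the dynamical Zilber--Pink problem nor the conjecture of DeMarco and Mavraki \cite{DM} on $\P^N$. We do not know how to extend Theorem \ref{can} to all special points.
\end{rem}

\subsection{Previous results}
Pila \cite{Pila} combined Andr\'e--Oort with Manin--Mumford for products of modular curves, elliptic curves and tori. Buium and Poonen \cite{BP} proved independence results between CM points and points of elliptic curves. Theorem \ref{main} is a statement of this kind with a dynamical factor. Theorem \ref{can} uses Frobenius on canonical lifts, as Moonen \cite{Mo} did for Andr\'e--Oort.

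The closest earlier result to Theorem \ref{indep} is the Bogomolov property of $K^{\rm ab}$ for canonical heights, due to Ferraguti and Pagano \cite{FP}. Here both the map and the field $K_n$ vary, and we need algebraic independence over $B_n$ in addition to non-rationality.

Several ideas in our proofs come from elsewhere. The local congruences in abelian extensions go back to Amoroso--Dvornicich \cite{AD} and Amoroso--Zannier \cite{AZ}. Determinants in a basis made of iterates appear in the work of Baker \cite{Ba06} and Looper \cite{Lo}. Fiber powers were applied to PCF points by DeMarco, Mavraki and Ye \cite{DMY}.

\subsection{Sketch of the proofs}
The proof of Theorem \ref{indep} has three steps.

\subsubsection*{Step 1: Rigidity modulo $p$}
We show that a dynamical relation cannot reduce to the graph of Frobenius at a large prime. If it reduces to the diagonal, it is a M\"obius conjugacy. Levin's theorem on local symmetries is what makes the set of bad primes finite. This is Section \ref{secrig}.

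\subsubsection*{Step 2: From congruences to relations}
Suppose that one marked pair $(f_{i,t_n},a_i(t_n))$ is defined over $B_n$. Class field theory gives a conjugate pair congruent to it, or to its Frobenius twist, at a positive proportion of the places above $p$. A determinant estimate turns this congruence into a dynamical relation, which contradicts Step 1. This is Section \ref{seccong}.

\subsubsection*{Step 3: Independent conjugates}
Suppose that $t_n$ has only $e<k$ degrees of freedom over $B_n$. Then $j$ of its conjugates give $jk$ small marked points on a variety of dimension at most $je+O(1)$. By Step 2 they are pairwise unrelated. For large $j$ this contradicts the relative Bogomolov theorem of \cite{JX2}. This is Section \ref{secconj}.

\section{Equidistribution of small parameters}

\subsection{Marked pairs}
A \emph{pair} $(f,a)$ over a field of characteristic zero is a rational map of degree $d$ together with a point of $\P^1$. A family with a marked point over a variety is a pair over its function field. The map $f$ is \emph{exceptional} if it is a Latt\`es map or is semiconjugate to a monomial map.

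The pair is \emph{wandering} if $a$ has infinite orbit. A wandering pair has a unique \emph{normalized} conjugate, meaning one with $(a,f(a),f^2(a))=(0,1,\infty)$. A normalized pair is determined by the point $f\in\Rat_d\subseteq\P^{2d+1}$.

Two wandering pairs $(f,a)$ and $(g,b)$ are \emph{related} if the orbit of $(a,b)$ under $f\times g$ is not Zariski dense. In that case some periodic irreducible curve, dominating both factors, contains $(f^n(a),g^n(b))$ for all $n$ in an infinite arithmetic progression.

A pair over a variety is \emph{active} if its bifurcation current is nonzero. It is then wandering, and the function field heights of the points $f^n(a)$ are unbounded \cite{De}. The pairs of a non-degenerate system are active and pairwise unrelated \cite[Theorem 1.3]{JX2}.

\begin{thm}[Ji--Xie]\label{JX}
Let $(g_1,b_1),\dots,(g_l,b_l)$ be non-exceptional, wandering, pairwise unrelated pairs over an irreducible variety $W/\Qb$. Assume that for each $\ep>0$ the set $\{w:\sum_i\hh_{g_{i,w}}(b_i(w))<\ep\}$ is Zariski dense. Then the wedge product of the $l$ bifurcation currents is nonzero. In particular $l\leq\dim W$.
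\end{thm}

This is \cite[Theorem 1.4]{JX2} applied to the graph of $(b_1,\dots,b_l)$. The dynamical rank of that graph is $l$, because every proper preperiodic subvariety for a non-exceptional split map lies in one defined by one or two coordinates \cite{MS}.

\begin{lem}\label{alg}
Let $(f,a)$ and $(g,b)$ be related wandering pairs, with $(g,b)$ normalized. If $(f,a)$ is defined over an algebraically closed subfield $F_0$, then so is $g$.
\end{lem}
\begin{proof}
If not, there is an algebraically closed $F_1\supseteq F_0$ such that $F_1(g)$ has transcendence degree one over $F_1$. For the height of this function field, the points $f^n(a)$ have height zero. Along a progression, $(f^n(a),g^n(b))$ lies on a fixed curve dominating both factors. So the corresponding points $g^n(b)$ have bounded height, and $\hh_g(b)=0$.

Since $b$ wanders, the pair $(g,b)$ is conjugate to a pair over $F_1$ \cite{Ba09,De}. As it is normalized, $g$ is defined over $F_1$. This is a contradiction.
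\end{proof}

\subsection{Equidistribution}
Fix a non-degenerate system on $S$. Let $\overline L$ be the sum of the pull-backs by the $a_i$ of the invariant adelic line bundles of the $f_i$ \cite[Theorem 6.1.1]{YZ}. Its height function is $\sum_i\hh_{f_{i,t}}(a_i(t))$. By non-degeneracy its geometric part satisfies $\widetilde L^k>0$.

\begin{thm}[Yuan--Zhang, {\cite[Section 6.2]{YZ}}]\label{YZ}
A generic small sequence in $S(\Qb)$ has bounded Weil height. At each place $v$ of $K$, its Galois orbits equidistribute on $S_v^{\rm an}$ to the probability measure $\mu_v=c_1(\overline L)_v^k/\widetilde L^k$. At the place given by $K\subseteq\C$, this measure is $\mu$.
\end{thm}

Choose a quasi-projective integral model $\sS$ of $S$. For almost all finite places $v$, meaning all but finitely many, the fiber $\sS_v$ is smooth and geometrically irreducible. Its generic point defines the \emph{Gauss point} $\xi_v\in S_v^{\rm an}$, which is an absolute value on $K(S)$. Two models give the same $\xi_v$ for almost all $v$.

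\begin{lem}\label{gauss}
For each $\eta>0$, we have $\mu_v(\{\xi_v\})>1-\eta$ for almost all $v$.
\end{lem}
\begin{proof}
After shrinking $S$ and $\sS$, the bundle $\overline L$ is a limit of nef hermitian $\Q$-line bundles $\sL_j$ on projective models $\sX_j\supseteq\sS$, each dominating the previous one (see \cite[Section 6.1]{YZ} and \cite[Section 3]{JX1}). Thus there are an effective boundary divisor $\sE$ on $\sX_0$ and rational numbers $\ep_i\to0$ such that, for $j\geq i$, the bundle $\sL_j-\sL_i+\ep_i\sE$ is represented by an effective divisor supported outside $\sS$. Choose an ample divisor $\sH$ on $\sX_0$ with $\sH-\sE$ effective.

Fix $i$. For almost all $v$, the fiber $\sX_{i,v}$ is integral, meets $\sS$, and is not contained in the support of $\sH-\sE$. Let $Z_j$ be the closure of $\sS_v$ in $\sX_j$. The measure $c_1(\sL_j)^k_v$ gives $\xi_v$ the mass $(\sL_j|_{Z_j})^k$. For $j\geq i$, nefness and Siu's inequality give
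$$(\sL_j|_{Z_j})^k\geq\vol\big((\sL_i-\ep_i\sH)|_{Z_i}\big)\geq \sL_{i,K}^k-k\ep_i\,\sL_{i,K}^{k-1}\cdot\sH_K .$$
The right side depends on neither $v$ nor $j$, and it tends to $\widetilde L^k$ as $i\to\infty$. Since $c_1(\overline L)^k_v$ is the weak limit of the measures $c_1(\sL_j)^k_v$ and $\{\xi_v\}$ is compact, the lemma follows.
\end{proof}

\subsection{Ultrapowers}
Given a non-principal ultrafilter on the positive integers, let $\Omega$ be the corresponding ultrapower of $\Qb$. It is an algebraically closed field containing $\Qb$. A sequence $t_n\in S(\Qb)$ defines a point $t\in S(\Omega)$. If the sequence is generic, then $t$ is a generic point over $\Qb$. Conversely, if $t$ is a generic point, then every set of indices in the ultrafilter contains a generic subsequence.

\section{Rigidity of dynamical relations modulo $p$}\label{secrig}

Let $\Delta\subseteq\P^1\times\P^1$ be the diagonal. Let $C$ be an irreducible curve dominating both factors and fixed by $(f\times g)^l$, with $f$ non-exceptional. The normalization of $C$ carries an endomorphism $B$ of degree $d^l$. It has genus zero, since $f$ is not Latt\`es. So $C$ has a birational parametrization $(X_1,X_2):\P^1\to C$ with
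\begin{equation}\label{semi}
X_1\circ B=f^l\circ X_1,\qquad X_2\circ B=g^l\circ X_2 .
\end{equation}

\subsection{Periodic curves}
We use Levin's theorem \cite{Le} in the form recalled in \cite[Section 7]{JX1}. Let $f$ be non-exceptional, with maximal entropy measure $\mu_f$, and let $U$ be a disk meeting its Julia set. Then a normal family of univalent maps $h:U\to\P^1$ with $h^*\mu_f=\mu_f$ is finite if it has no constant limit.

\begin{lem}\label{finite}
Let $f$ be a non-exceptional map over $\C$. Only finitely many periodic irreducible curves of $f\times f$ have bidegree of the form $(e,e)$.
\end{lem}
\begin{proof}
For almost every backward orbit $(x_{-n})$ of $\mu_f$, there is $r>0$ such that the inverse branches along it are all defined on the disk $D(x_0,r)$, with images of diameter tending to zero. Fix a small $r$ for which such orbits have measure greater than $1/2$.

Let $C$ be a curve as in the statement, and use \eqref{semi} with $g=f$. Each measure $X_i^*\mu_f/e$ is balanced for $B$ and has no atoms, so both equal $\mu_B$. Hence every univalent map $h$ whose graph lies in $C$ satisfies $h^*\mu_f=\mu_f$.

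Choose a $\mu_B$-typical backward orbit $(w_{-n})$ whose two projections both admit the radius $r$. We may assume that $X_1,X_2$ are unramified at $w_0$, and that $w_{-n}\to w_0$ along a subsequence. Put $x=X_1(w_0)$ and $y=X_2(w_0)$. Let $h_0$ be the branch of $X_2\circ X_1^{-1}$ at $w_0$. Let $\phi_n$ and $\psi_n$ be the inverse branches of $f^{ln}$ along the two projections.

For large $n$ in the subsequence, $h_0\circ\phi_n$ and $\psi_n$ are univalent on $D(x,r)$ and $D(y,r)$. They have small images and take the same value at the centers. After transposing $C$ if necessary, the first has the smaller derivative there. By Koebe's theorem,
$$h:=\psi_n^{-1}\circ h_0\circ\phi_n:D(x,\kappa r)\to D(y,r)$$
is defined and univalent, for an absolute constant $\kappa>0$. Its graph lies in $C$.

Infinitely many curves $C$ would therefore give an infinite normal family of such maps $h$ on one disk $U$ centered in the Julia set. No limit is constant, because $\mu_f(h(U))=\mu_f(U)>0$ and $\mu_f$ has no atoms. This contradicts Levin's theorem.
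\end{proof}

\subsection{Good pairs}
Consider an algebraically closed non-archimedean field of characteristic zero and residue characteristic $p>0$. A bar denotes reduction. We call a pair $(f,a)$ \emph{good} if $f$ is non-exceptional and:
\begin{enumerate}
\item[(G1)] $f$ has good reduction;
\item[(G2)] the orbit of $\bar a$ is infinite, and $\bar f$ is unramified at each of its points;
\item[(G3)] $\Delta$ is the only periodic irreducible curve of $f\times f$ all of whose points reduce to the diagonal.
\end{enumerate}

\begin{lem}\label{good}
Let $(f,a)$ be an active non-exceptional pair over a smooth, geometrically irreducible variety $S/K$. There is $j\geq0$ such that, for almost all $v$, the normalized conjugate of $(f,f^j(a))$ is good for every extension of $\xi_v$ to $\overline{K(S)}$.
\end{lem}
\begin{proof}
A nonzero element of $\overline{K(S)}$ is a unit for all extensions of $\xi_v$, for almost all $v$. This gives (G1). It also shows that a fixed M\"obius conjugation does not affect the statement.

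A curve reducing into the diagonal has bidegree $(e,e)$. By Lemma \ref{finite}, there are finitely many periodic curves of such a bidegree. On each one other than $\Delta$, choose a point off $\Delta$. For almost all $v$ these points reduce off the diagonal, which gives (G3).

For (G2), let $h$ be the Weil height on $\P^1(K(S))$ attached to a normal projective model of $S$. There is $C_0>0$ such that $h(f(x))\geq d\,h(x)-C_0$ for all $x$, and $h(x)\leq C_0$ for critical $x$. These bounds come from the resultant identities and the Wronskian of $f$. So they hold with one constant $C_0$ over the residue fields of almost all $\xi_v$.

Since the pair is active, we can choose $j$ with $h(f^j(a))>C_0$. For almost all $v$, the reduction of this point has the same height. Heights then increase strictly along its reduced orbit, which is therefore infinite and free of critical points.
\end{proof}

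If $q$ is a power of $p$, a superscript $(q)$ means that all coefficients are raised to the power $q$.

\begin{pro}\label{rigid}
Let $(f,a)$ be good, and let $q=p^s$ with $s\geq0$. Let $(g,b)$ be a pair with good reduction such that $\bar g=\bar f^{(q)}$ and $\bar b=\bar a^q$. If the two pairs are related, then $q=1$ and they are M\"obius conjugate.
\end{pro}
\begin{proof}
We may complete the field. This does not affect (G3), since the curves it concerns contain dense sets of periodic points. Let $C$ be a periodic curve containing $(f^n(a),g^n(b))$ along a progression, and use \eqref{semi}.

Let $\xi$ be the Gauss point of the Berkovich line. It is totally invariant under $f$ and $g$. So $X_1^{-1}(\xi)\cup X_2^{-1}(\xi)$ is a finite set of type II points, totally invariant under $B$. Each of its points is then totally invariant under an iterate of $B$. By equidistribution of preimages \cite{FRL}, the equilibrium measure of $B$ is the Dirac mass at each of them. The set is therefore a single point, which we take to be $\xi$. Then $X_1$ and $X_2$ have good reduction.

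By (G2), the image of $(\bar X_1,\bar X_2)$ contains infinitely many points of the curve $y=x^q$. Hence
\begin{equation}\label{frob}
\bar X_2=\bar X_1^{\,q},\qquad \deg X_2=q\deg X_1 .
\end{equation}

The curve $\{X_2(u)=X_2(u')\}$ is mapped into itself by $B\times B$. Let $\Gamma$ be one of its components, and put $\Gamma'=(X_1\times X_1)(\Gamma)$. Then $\Gamma'$ is preperiodic under $f\times f$. By \eqref{frob}, all points of $\Gamma'$, and so of its forward images, reduce to the diagonal. By (G3), $(f\times f)^N(\Gamma')=\Delta$ for some $N$.

Since $\bar f$ is separable, $f^N$ is injective on all but finitely many residue disks. Thus $\Gamma'=\Delta$. As $(X_1,X_2)$ is birational, $\Gamma$ is the diagonal. This holds for every $\Gamma$, so $\deg X_2=1$. By \eqref{frob}, $q=1$ and $C$ is the graph of a M\"obius map $\alpha$ reducing to the identity.

The same argument shows that $(f\times g)(C)$ is the graph of such a map $\alpha'$, and $\alpha'\circ f=g\circ\alpha$. Both $\alpha$ and $\alpha'$ conjugate $f^l$ to $g^l$. So the graph of $\alpha^{-1}\circ\alpha'$ is periodic under $f\times f$, and (G3) gives $\alpha'=\alpha$. Hence $g=\alpha\circ f\circ\alpha^{-1}$.

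Finally, $\alpha^{-1}(b)$ and $a$ lie in one residue disk and have the same image under some $f^n$. By (G2), $f^n$ is injective on that disk. So $b=\alpha(a)$.
\end{proof}

\section{From congruences to dynamical relations}\label{seccong}

\subsection{Congruent conjugates}
Absolute values above $p$ are normalized by $|p|=1/p$. The following lemma is a form of the congruences in \cite{AD,AZ}.

\begin{lem}\label{cft}
Let $A/K'$ be a finite abelian extension with $[K':\Q]\leq m$, and let $\fp\mid p$ be a prime of $K'$. Put $c_0=(\log p)/(mp^m)$. There are $\rho\in\Gal(A/K')$ and $q\in\{1,N\fp\}$, with $(\rho,q)\neq(\mathrm{id},1)$, such that $\rho$ fixes each place $w\mid\fp$ of $A$ and
$$|\rho(y)-y^q|_w\leq e^{-c_0}\qquad\text{whenever }|y|_w\leq1 .$$
\end{lem}
\begin{proof}
As $A/K'$ is abelian, the ramification groups and the Frobenius coset do not depend on $w$. Let $e_\fp$ be the ramification index of $w$ over $\fp$.

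If the ramification is at most tame, then $e_\fp$ divides $N\fp-1$. Take for $\rho$ a lift of Frobenius, and $q=N\fp$.

Otherwise let $u\geq1$ be the last break of the upper ramification filtration $(D^u)$ of the decomposition group. It is an integer by the Hasse--Arf theorem, as are the other breaks. By local class field theory, $\#D^u\leq N\fp$; see \cite[Chapters IV and XV]{Se}. The corresponding lower break is
$$\int_0^u[D^0:D^z]\,dz\geq[D^0:D^u]\geq e_\fp/N\fp .$$
So any nontrivial $\rho\in D^u$ works, with $q=1$.
\end{proof}

Fix a place $v\mid p$ of $K$ and a $K$-embedding $\iota:\Qb\to\C_v$. For $\sigma\in\sG$ put $|y|_\sigma=|\iota(\sigma y)|$. On projective space we use the distance $\dist_\sigma(z,z')=\|z\wedge z'\|_\sigma/(\|z\|_\sigma\|z'\|_\sigma)$, with maximum norms.

\begin{lem}\label{conj}
Let $K\subseteq K'\subseteq A$, with $A/K'$ as in Lemma \ref{cft}. Let $z$ be a point of projective space of degree at most $m$ over $A$. There are a $K$-conjugate $z'$ of $z$ and a power $q\leq p^m$ of $p$, with $(z',q)\neq(z,1)$, such that
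$$\dist_\sigma(z',z^{(q)})\leq e^{-c_0/m}$$
for all $\sigma$ in a subset of $\sG$ of measure at least $m^{-2}$.
\end{lem}
\begin{proof}
Scale one coordinate of $z$ to be $1$. Let $z=z_1,\dots,z_r$ be its conjugates over $A$, and put $R(u)=\prod_j(u\cdot z_j)$. Replace $A$ by the field generated over $K'$ by the coefficients of $R$. The $z_j$ still form one orbit over $A$.

Apply Lemma \ref{cft} at a prime $\fp\mid v$, and write $\rho R=\prod_j(u\cdot z_j')$. The $z'_j$ are $K$-conjugates of $z$ forming one orbit over $A$. If $\rho\neq\mathrm{id}$, then $\rho R\neq R$, so no $z_j'$ equals $z$.

The $\sigma$ that induce $\fp$ on $K'$ have measure at least $1/m$. Fix one of them. Rescale $R$ by an element of $A$ so that it has norm one, and rescale the linear factors of $R$ and $\rho R$ to have norm one. Since $|p|\leq e^{-c_0}$, the polynomials $\rho R$ and $\prod_j(u\cdot z_j^{(q)})$ differ by at most $e^{-c_0}$.

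The residue field of $\C_v$ is infinite. So there is an integral vector $u$ with $u\cdot z^{(q)}=0$ and $|u\cdot z_j'|=\dist_\sigma(z_j',z^{(q)})$ for all $j$. Evaluating at $u$, we see that the product of these $r\leq m$ distances is at most $e^{-c_0}$. Thus one of them is at most $e^{-c_0/m}$. A single index $j$ works for a set of $\sigma$ of measure at least $m^{-2}$.
\end{proof}

\subsection{Small pairs are not almost abelian}
Fix a non-degenerate system on $S$. Replace each $a_i$ by the iterate given by Lemma \ref{good}, shrink $S$, and normalize the pairs, so that $a_i=0$. These changes preserve non-degeneracy and generic small sequences. We keep this convention until the end of Section \ref{secconj}.

\begin{pro}\label{key}
Let $t_n$ be generic and small, and fix $i$. The points $f_{i,t_n}\in\Rat_d$ cannot be defined over an almost abelian sequence of fields.
\end{pro}
\begin{proof}
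Assume that they are, with $K\subseteq K_n$ and $m$ as in \eqref{aa}. Write $f_{[n]}=f_{i,t_n}$. Choose a homogeneous lift $F$ of $f_i$ over $K(S)$ with one coefficient equal to $1$. By Lemmas \ref{gauss} and \ref{good}, there is a place $v\mid p$ such that $(f_i,0)$ is good above $\xi_v$, such that $\|F\|=|\Res F|=1$ at $\xi_v$, and such that
$$\mu_v(\{\xi_v\})>1-\frac1{2m^2}.$$

Lemma \ref{conj} gives conjugates $g_{[n]}$ of $f_{[n]}$. Passing to a subsequence, we may assume that $q$ is constant. Put $c=c_0/m$. The field $K(S)$ is countable. So Theorem \ref{YZ} and a diagonal argument give sets $E_n\subseteq\sG$, of measure at least $1/(2m^2)$, such that
\begin{equation}\label{near}
\dist_\sigma\big(g_{[n]},f_{[n]}^{(q)}\big)\leq e^{-c}
\quad\text{and}\quad
|\phi(t_n)|_\sigma\to|\phi|_{\xi_v}\ \text{ for each }\phi\in K(S),
\end{equation}
uniformly for $\sigma\in E_n$.

Let $F_n$ be the specialization of $F$ at $t_n$, and let $G_n$ be its conjugate lifting $g_{[n]}$. For $\sigma\in E_n$, \eqref{near} gives $\|G_n-F_n^{(q)}\|_\sigma\leq e^{-c+o(1)}$. The norms and resultants of $F_n$ and $G_n$ have size $e^{o(1)}$.

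Put $x_j=F_n^j(0,1)$, $y_j=G_n^j(0,1)$, and $\Phi(X,Y)=X_0^qY_1-X_1^qY_0$. By induction on $j$, for each fixed $j$ we have
\begin{equation}\label{orb}
\|x_j\|_\sigma=e^{o(1)},\quad\|y_j\|_\sigma=e^{o(1)},\quad|\Phi(x_j,y_j)|_\sigma\leq e^{-c+o(1)}\qquad(\sigma\in E_n).
\end{equation}
Let $t,f,g$ be the $\Omega$-points defined by $t_n,f_{[n]},g_{[n]}$. The pairs $(f,0)$ and $(g,0)$ are wandering and normalized, and $(g,q)\neq(f,1)$.

\medskip
\emph{Claim: $(f,0)$ and $(g,0)$ are related.}

Let $N=d^l$. The $N$ products
\begin{equation}\label{basis}
\prod_{s=0}^{l-1}P_s\circ F_n^s,\qquad P_s\text{ a monomial of degree }d-1,
\end{equation}
form a basis of the binary forms of degree $N-1$. Indeed, the direct image of $\mathcal O(-1)$ under a map of degree $d$ has no cohomology, so it is $\mathcal O(-1)^d$. The direct image of $\mathcal O(d-1)$ is therefore trivial, and the assertion follows by induction on $l$. Multiplying \eqref{basis} by the analogous basis for $G_n$, we get a basis of the forms of bidegree $(N-1,N-1)$.

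Suppose that the claim fails. Then there is a set $J$ of $N^2$ indices such that the determinant $\delta_n$ of this basis at the points $(x_j,y_j)$, $j\in J$, is nonzero for all $n$ in a set of the ultrafilter. We let $n\to\infty$ in this set, with $N$ and $J$ fixed.

Let $w$ run over the places of a number field containing all the data. Sums over $w$ carry the usual weights. Let $\Psi_w$ and $\Psi_w'$ be the escape rate functions of $F_n$ and $G_n$, and put
$$\lambda_w=\sup\big|\Psi_w-\log\|\cdot\|_w\big|+\sup\big|\Psi'_w-\log\|\cdot\|_w\big| .$$
The maps have bounded height by Theorem \ref{YZ}. So $\sum_w\lambda_w\leq C_1$, with $C_1$ independent of $n$ and $N$. Define
$$\theta_w=\log|\delta_n|_w-(N-1)\sum_{j\in J}\big(\Psi_w(x_j)+\Psi'_w(y_j)\big).$$
By the product formula and smallness, $\sum_w\theta_w=o(1)$.

A form $P$ in \eqref{basis} satisfies $\log|P|_w\leq(N-1)\Psi_w+dl\lambda_w$, and likewise for $G_n$. Hence, at every place,
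\begin{equation}\label{triv}
\theta_w\leq2dlN^2\lambda_w+\log^+|(N^2)!|_w .
\end{equation}

Now let $w$ be induced by some $\sigma\in E_n$. Then $\lambda_w=o(1)$, and the coefficients of our basis have size at most $e^{o(1)}$. So $\theta_w\leq\log|\delta_n'|_w+o(1)$, where $\delta_n'$ is the determinant for any $\Z$-basis of the integral forms of bidegree $(N-1,N-1)$.

For $qs<N$, the multiples of $\Phi^s$ form a saturated submodule of rank $(N-qs)(N-s)$. Choose a $\Z$-basis adapted to these submodules. By \eqref{orb}, for large $N$,
\begin{equation}\label{gain}
\theta_w\leq-c\sum_{1\leq s<N/q}(N-qs)(N-s)+o(1)\leq-\frac{cN^3}{10q}+o(1).
\end{equation}
These places have total weight at least $\gamma:=1/(2m^2[K:\Q])$. Summing \eqref{gain} over them and \eqref{triv} over the others gives
$$0\leq2dC_1\,lN^2+\log\big((N^2)!\big)-\frac{\gamma c}{10q}N^3 .$$
This is false for large $l$, which proves the claim.

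\medskip
By the claim and Lemma \ref{alg}, $g$ is algebraic over $K(t)$. Choose $\sigma_n\in E_n$. For $y\in\Omega$, let $|y|\in[0,\infty]$ be the limit of $|y_n|_{\sigma_n}$ along the ultrafilter. By \eqref{near}, this restricts to $\xi_v$ on $K(t)\cong K(S)$. It is therefore finite and nonzero on each nonzero element algebraic over $K(t)$. So it is an extension of $\xi_v$ to $\overline{K(t)}$.

For this absolute value, $(f,0)$ is good, $g$ has good reduction, and $\bar g=\bar f^{(q)}$. By Proposition \ref{rigid}, $q=1$ and the two pairs are conjugate. As both are normalized, $g=f$. This is a contradiction.
\end{proof}

\section{Independent conjugates}\label{secconj}

Let $t_n$ be generic and small, and let $B_n\supseteq K$ be almost abelian. Let $\mathbb B\subseteq\Omega$ be the ultraproduct of the $B_n$, and let $\F$ be its algebraic closure in $\Omega$. The elements of $\F$ are those represented by sequences of bounded degree over $B_n$. Enlarging $B_n$ by extensions of bounded degree changes neither $\F$ nor the hypothesis. By Proposition \ref{key}, applied to subsequences,
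\begin{equation}\label{notin}
f_{i,t}\notin\Rat_d(\F)\qquad\text{for every }i .
\end{equation}

Let $Z\subseteq S_\F$ be the smallest closed subvariety over $\F$ containing $t$. After enlarging $B_n$, we may assume that $Z$ is defined over $\mathbb B$. Put $\sG_n=\Gal(\Qb/B_n)$. The ultraproduct $\mathbb G$ of these groups acts on $\Omega$, and $\tau t\in Z$ for all $\tau\in\mathbb G$.

\begin{lem}\label{choose}
Let $F_1\subseteq\Omega$ be a countable algebraically closed field over which $Z$ is defined. Let $\Sigma_n\subseteq\sG_n$ have Haar measure at least some $\delta>0$. There are $\tau_n\in\Sigma_n$ such that $\tau t$ is a generic point of $Z$ over $F_1$.
\end{lem}
\begin{proof}
A closed subset $H\subseteq Z_\Omega$ is given by a sequence $H_n$ of closed subsets over $\Qb$ of bounded complexity. Let $\nu(H)$ be the limit, along the ultrafilter, of the measure of $\{\tau_n\in\sG_n:\tau_nt_n\in H_n\}$. Then $\nu$ is finitely additive and $\mathbb G$-invariant.

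We show that $\nu(H)=0$ for $H\neq Z_\Omega$. If not, take an irreducible $H$ of minimal dimension with $\nu(H)>0$, so that $\dim H<\dim Z$. Distinct translates of $H$ meet in sets of measure zero. So $H$ has finitely many translates under $\mathbb G$. Its Chow coordinates then have bounded degree over $B_n$, and $H$ and its translates are defined over $\F$. As $\nu(H)>0$, one of these translates contains $t$. This contradicts the definition of $Z$.

There are only countably many proper closed subsets of $Z$ over $F_1$. Each finite union of them has measure zero, so it can be avoided with $\tau_n\in\Sigma_n$. A diagonal choice avoids all of them.
\end{proof}

\begin{pro}\label{generic}
The point $t$ is a generic point of $S$ over $\F$.
\end{pro}
\begin{proof}
Put $e=\dim Z$. Let $F_0\subseteq\F$ be an algebraically closed field of definition of $Z$, of finite transcendence degree $e_0$ over $\Qb$. Fix $j\geq1$. Applying Lemma \ref{choose} repeatedly, we find $\tau_1,\dots,\tau_j\in\mathbb G$ such that $(\tau_1t,\dots,\tau_jt)$ is a generic point of $Z^j$ over $F_0$. Let $W\subseteq S^j$ be its Zariski closure over $\Qb$. Then
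$$\dim W\leq e_0+je .$$

Consider the $jk$ pairs $(f_{i,\tau_rt},0)$ over $W$. They are wandering and non-exceptional, since each $\tau_rt$ is a generic point of $S$ over $\Qb$. Pairs with the same index $r$ are unrelated, by non-degeneracy.

Suppose that $(f_{i,\tau_rt},0)$ and $(f_{i',\tau_st},0)$ are related, with $r\neq s$. By Lemma \ref{alg}, $f_{i,\tau_rt}$ is algebraic over $F_0(\tau_st)$. But $\tau_rt$ and $\tau_st$ are independent over $F_0$, so $f_{i,\tau_rt}$ is defined over $F_0$. Hence $f_i$ is constant on $Z$, contrary to \eqref{notin}. Thus all $jk$ pairs are pairwise unrelated.

Conjugation over $K$ preserves canonical heights. So the points $(\tau_{1,n}t_n,\dots,\tau_{j,n}t_n)$ show that the hypothesis of Theorem \ref{JX} holds on $W$. We get $jk\leq e_0+je$ for every $j$, and therefore $e=k$.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{indep}]
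(1) The point $y\in Y(\F)$ is generic over $\Qb$, and $t$ is generic over $\F$ by Proposition \ref{generic}. So $(y,t)$ is a generic point of $Y\times S$. This holds for every non-principal ultrafilter, so the sequence $(y_n,t_n)$ is generic.

(2) We may take $\varphi$ real. Put $\varphi_0=\varphi-\int\varphi\,d\mu$ and
$$\beta_n(\tau)=\int_\sG\varphi_0(\sigma t_n)\,\varphi_0(\sigma\tau t_n)\,d\sigma\qquad(\tau\in\sG_n).$$
The function $\psi_n(\sigma|_{B_n})$ is right $\sG_n$-invariant. By the Cauchy--Schwarz inequality, the squared modulus of the integral in (2) is at most
$$\int_\sG\Big(\int_{\sG_n}\varphi_0(\sigma\tau t_n)\,d\tau\Big)^2d\sigma=\int_{\sG_n}\beta_n(\tau)\,d\tau .$$

Suppose that this does not tend to zero. The $\beta_n$ are uniformly bounded. So along a subsequence, $\beta_n\geq\delta$ on a set $\Sigma_n$ of measure at least $\delta$, for some $\delta>0$. By Proposition \ref{generic} and Lemma \ref{choose}, there are $\tau_n\in\Sigma_n$ such that $(t_n,\tau_nt_n)$ has a subsequence generic in $S\times S$.

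That subsequence is small for the product system, which is non-degenerate with measure $\mu\otimes\mu$. Theorem \ref{YZ} gives $\beta_n(\tau_n)\to0$ along it. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{bog}]
Special points are Zariski dense in special subvarieties on both sides, so (ii) implies (i). Special points of $M$ are algebraic. So are PCF points outside $\mathrm{Lat}_d$, by Thurston's theorem \cite{DH}. Hence (i) implies (iii).

Assume (iii). Choose a generic sequence $(y_n,z_n)$ in $V$, with $y_n$ special and $h_\crit(z_n)\to0$. Let $Y$ and $X$ be the closures of the two projections of $V$. By \cite{PST,Gao}, $Y$ is special. If $X$ is a point, it has critical height zero, so it is PCF and (ii) holds.

Let $k=\dim X\geq1$. Choose a smooth irreducible $S$, with a dominant quasi-finite map to $X\setminus\mathrm{Lat}_d$, carrying a corresponding family $f$ with marked critical points. The family is non-exceptional, since there are only countably many exceptional points outside $\mathrm{Lat}_d$. Discard finitely many terms and lift $z_n$ to $t_n\in S(\Qb)$. This sequence is generic.

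Let $c_1,\dots,c_l$ be a maximal set of wandering, pairwise unrelated critical points. By Theorem \ref{JX}, their currents have nonzero wedge product and $l\leq k$. So $X$ is special.

We check that $l=k$. Every other critical point is preperiodic or related to some $c_i$. After shrinking $S$, the curves expressing these relations are finite over both factors in every fiber. Then $f_t$ is PCF as soon as $c_1(t),\dots,c_l(t)$ are preperiodic. Since $X$ is special, $S$ contains a PCF parameter. The $l$ preperiodicity equations at that parameter define a subvariety of dimension at least $k-l$ consisting of PCF maps. Thurston's theorem forces $l=k$.

Thus the pairs $(f,c_i)$ form a non-degenerate system, and $t_n$ is small for it. Let $K$ be a number field over which this system, $Y$, and the canonical model of $M$ are defined.

A special point $y_n$ comes from a Shimura datum of a torus whose dimension is bounded in terms of $M$. Its reflex field $R_n$ lies in the splitting field of that torus, so it has bounded degree. By the reciprocity law of canonical models \cite[Chapter 11]{Pink}, $y_n$ is defined over a finite abelian extension $B_n$ of $KR_n$. The sequence $B_n$ is almost abelian. By Theorem \ref{indep}(1), $(y_n,t_n)$ is generic in $Y\times S$. Hence $V=Y\times X$.
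\end{proof}

\begin{proof}[Proof of Theorem \ref{can}]
Let $K$ be a field of definition of the pair, and put $k=\dim\sA$. If the pair is not active, it is isotrivial \cite{De}. Its canonical height is then a positive constant on a dense open set, and there is nothing to prove.

So assume that it is active, and replace it by the normalized pair of Lemma \ref{good}. Take $p$ unramified in $K$ and so large that this pair is good above $\xi_v$ for all $v\mid p$. Here $\xi_v$ is the Gauss point of the integral moduli space.

Suppose that there is a generic sequence of $p$-canonical points $x_n$ with $\hh_{f_{x_n}}(a(x_n))\to0$. We may assume that the corresponding embeddings $\Qb\to\C_p$ all induce one place $v$ of $K$. Let $q$ be the cardinality of its residue field. Through these embeddings, a lift of the $q$-Frobenius gives elements $\sigma_n\in\sG$.

The conjugate of a canonical lift $A$ by the $j$-th power of this Frobenius is $A/A[q^j]^\circ$, the quotient by the connected part of the $q^j$-torsion, with its induced principal polarization \cite{Ka}. Consider, in each factor of $\sA$, the pairs $(A,H)$ where $H\subseteq A[q^k]$ is maximal isotropic and free over $\Z/q^k$. Let $W\subseteq\sA^{k+1}$ be the variety of the resulting tuples
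$$\big(A/q^{k-j}H\big)_{0\leq j\leq k}.$$
It is the image of a product of quotients of Siegel spaces by $\Gamma_0(q^k)$. So it is defined over $\Q$, geometrically irreducible, and finite and surjective over each of the $k+1$ factors.

The tuples $(x_n,\sigma_nx_n,\dots,\sigma_n^kx_n)$ form a generic sequence in $W$. They are small for all $k+1$ pull-backs of $(f,a)$. Since $\dim W=k$, Theorem \ref{JX} shows that two of these pull-backs are related, say those with indices $i<j$.

Now extend $\xi_v$ to the algebraic closure of $K(\sA)$ and complete. Over this field, the generic point of $\sA$ corresponds to abelian varieties with good ordinary reduction. Taking $H=A[q^k]^\circ$ in each factor gives a generic point $(x^{[0]},\dots,x^{[k]})$ of $W$. The reduction of $x^{[r]}$ is the image of the reduction of $x^{[0]}$ under the $q^r$-Frobenius. In particular, each $x^{[r]}$ induces $\xi_v$ on $K(\sA)$.

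So the pair at $x^{[i]}$ is good, and the pair at $x^{[j]}$ reduces to its twist by the $q^{j-i}$-Frobenius. The two pairs are related and $q^{j-i}>1$. This contradicts Proposition \ref{rigid}.
\end{proof}

\end{document}
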